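\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Stability of the optimal filter for the deterministic two-dimensional Navier--Stokes equations with mutually singular priors}
\author{Claude}
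\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the optimal filter forgets its prior when the signal solves the deterministic Navier--Stokes equations on the two-dimensional torus and finitely many quantities are measured, with noise, at discrete times. Stability theorems for nonlinear deterministic signals have relied on hyperbolicity, or on absolute continuity of the true initial law with respect to the prior. Neither is available here: the dynamics is not known to be hyperbolic, and Gaussian priors of different amplitude or smoothness are mutually singular. We prove stability for every viscosity, analytic force, observation interval and noise level. For a large class of priors, the log-likelihood ratio of $n$ observations under the true law and under the prior is $O(n^\theta)$ with $\theta<1$. The two forecasts therefore merge almost surely in time average. So do the two filters, if the observations determine the state on the attractor. In particular, for a prevalent set of smooth initial states, any two sufficiently regular Mat\'ern priors give asymptotically the same filter. The proof shows that a change in all high Fourier modes of the initial state can be hidden up to time $n$ by adjusting $O(n^{12/13})$ low modes.
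\end{abstract}

\tableofcontents

\section{Introduction}

In data assimilation, the state $X_n$ of a model is estimated from noisy observations $Y_1,\dots,Y_n$. The Bayesian estimate is the conditional law of $X_n$ given these data, called the \emph{optimal filter}. To compute it one needs the law $\mu$ of $X_0$. This law is unknown in practice and is replaced by a \emph{prior} $\nu$, chosen largely for convenience. Write $\pi_n^\mu$ and $\pi_n^\nu$ for the resulting filters. The filter is called \emph{stable} if they approach each other when the data are generated from $\mu$.

The models that motivate this question are often deterministic,
\[
X_n=f(X_{n-1}),
\]
and then no dynamical noise is present to erase the prior. Br\"ocker and Del Magno~\cite{BDM} proved exponential stability for expanding maps. Olja\v{c}a, Kuna and Br\"ocker~\cite{OKB}, whose paper is our starting point, proved it for uniformly hyperbolic diffeomorphisms of compact manifolds and priors with regular densities. A different approach uses the observations instead of the dynamics. Van Handel~\cite{vH} showed that observability implies stability on compact state spaces when $\mu\ll\nu$, building on~\cite{CL}; see also~\cite{BD,COC}. Reddy and Apte~\cite{RA} treat deterministic signals under a strong observability condition.

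The standard model problem in the mathematics of data assimilation, the two-dimensional Navier--Stokes equations, lies outside both approaches. No hyperbolicity is known for general forces. The phase space is infinite-dimensional, so a wrong prior is typically singular with respect to the truth. For example, multiplying the covariance of one of the usual Gaussian priors~\cite{CDRS} by $2$ produces a singular measure. This difficulty of infinite-dimensional filtering is discussed in~\cite{RvH}.

The existing results for these equations answer other questions. Tong and van Handel~\cite{TvH} prove filter stability for the \emph{randomly forced} equations. For the deterministic equations, various suboptimal filters are known to track the signal~\cite{HOT,OBK}. Sanz-Alonso and Stuart~\cite{SS} prove that the optimal filter is accurate at small noise when it is \emph{correctly} initialised. Nickl and Titi~\cite{NT} prove consistency for Gaussian priors as the number of measurements in a \emph{fixed} time interval grows. We know of no long-time stability theorem for the deterministic equations with a singular prior.

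We prove such a theorem. Its hypotheses, stated precisely in Section~\ref{sec:main}, are the following.
\begin{enumerate}
\item The signal solves the Navier--Stokes equations on $\T^2$ with an analytic force. The Reynolds number is arbitrary, and nothing is assumed about the long-time dynamics.
\item Under $\mu$ and under $\nu$ the Fourier coefficients are independent and nondegenerate, and the prior is not appreciably smoother than the truth.
\end{enumerate}
Under these hypotheses, the following statements hold almost surely.
\begin{enumerate}
\item The log-likelihood ratio of $Y_1,\dots,Y_n$ under $\mu$ and $\nu$ is $O(n^\theta)$ for some $\theta<1$. Forecasts of future observations merge in time average at a polynomial rate.
\item Both filters concentrate on the global attractor.
\item If the observations determine the state on the attractor, then
\[
\frac1n\sum_{k=1}^n D(\pi_k^\mu,\pi_k^\nu)\longrightarrow0,
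\]
where $D$ is the bounded Lipschitz distance. The time-averaged squared error of the wrongly initialised filter is then asymptotically the same as that of the optimal one.
\end{enumerate}

The main step is the bound on the likelihood ratio. We transport $\mu$ towards $\nu$ without visibly changing the first $n$ observations. To do so, we replace the high modes of the initial state by a draw from $\nu$ and cancel the effect by moving the first $N$ modes. Only these $N$ modes then contribute to the likelihood ratio.

This transport is a finite-time substitute for an absolutely continuous stable foliation. Such foliations are used in~\cite{OKB}. In infinite dimensions they are available in the presence of a centre manifold~\cite{LYZ}, or near points typical for an invariant measure~\cite{BY}. Here the construction must work along every orbit. Compensating high modes by low ones is also central to the work of Hairer and Mattingly~\cite{HM}. Their control acts through the noise at all times, while ours acts only on the initial state.

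To hide a perturbation until time $n$, we must first shrink it by a factor $e^{-Cn}$. The classical convexity method for parabolic equations~\cite{AN,BT,Poon} achieves this with $N$ of order $n$. That gives at best a log-likelihood ratio of order $n$, which says nothing about stability. Moreover, for drifts that are merely bounded, the double exponential lower bound furnished by that method is attained~\cite{Rowan}. We obtain $N=O(n^{12/13})$ from a Carleman estimate that uses the regularity of the flow. At frequency $\xi$ we conjugate by a real weight, which replaces the drift by its average over a long segment parallel to $\xi$. Weights obtained by integrating a first-order term along rays are familiar from the theory of Schr\"odinger operators~\cite{Doi,NSU}.

Two further ingredients are known in principle. Controls are obtained from Carleman estimates by duality, as in~\cite{FI}. A sublinear log-likelihood ratio forces forecasts to merge in time average~\cite{Barron,LS}, and we pass from forecasts to filters in the spirit of~\cite{vH}. We give the proofs in the form needed here.

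Section~\ref{sec:filter} sets up the filter and Section~\ref{sec:main} states the results. Section~\ref{sec:dyn} contains the Carleman estimates and the construction of the low-mode correction. The likelihood bound is proved in Section~\ref{sec:ac}, and stability in Section~\ref{sec:stab}.

\section{Nonlinear filtering}\label{sec:filter}

Let $\T^2=(\R/2\pi\mathbb Z)^2$ and $A=-\Delta$. We write $H^r$ for the Sobolev space of real functions of mean zero, with norm $\|x\|_r=\|A^{r/2}x\|_{L^2}$. Let $(e_j)$ be the real trigonometric orthonormal basis of $H^0$, with eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$, and put $x_j=\langle x,e_j\rangle$. Recall that $\lambda_j\asymp j$.

In terms of the vorticity $\omega$, the Navier--Stokes equations read
\begin{equation}\label{NS}
\partial_t\omega+A\omega+u\cdot\nabla\omega=F,\qquad u=U\omega:=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
The viscosity has been scaled to one, which is no restriction since the size of $F$ is arbitrary. Let $S_t$ be the solution map on the state space $H^3$. Fix $\tau>0$ and put $f=S_\tau$. The signal and the observations are
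\[
X_n=f(X_{n-1}),\qquad Y_n=h(X_n)+\sigma\Xi_n\qquad(n\ge1).
\]
Here $h:H^3\to\R^d$, $\sigma>0$, and the $\Xi_n$ are independent standard Gaussian vectors, independent of $X_0$. We write $\PP^\kappa$ for the law of the model when $X_0$ has law $\kappa$, and $\PP^x$ when $X_0=x$. We abbreviate $(Y_k,\dots,Y_n)$ to $Y_{k:n}$.

Let $g(y,x)=(2\pi\sigma^2)^{-d/2}e^{-|y-h(x)|^2/2\sigma^2}$ be the likelihood. For any prior $\kappa$ define
\begin{align}
Z_n^\kappa&=\int\prod_{k=1}^n g(Y_k,f^kx)\,\kappa(\mathrm dx),\notag\\
\pi_n^\kappa(\psi)&=\frac1{Z_n^\kappa}\int\psi(f^nx)\prod_{k=1}^n g(Y_k,f^kx)\,\kappa(\mathrm dx).\label{filter}
\end{align}
Since $g>0$, these are defined for all data. Under $\PP^\kappa$, the quantity $Z_n^\kappa$ is the density of $Y_{1:n}$ evaluated at the data, and $\pi_n^\kappa$ is the conditional law of $X_n$.

Let $Q_m(\kappa)$ be the law of $Y_{1:m}$ under $\PP^\kappa$. Then $Q_m(\pi_n^\kappa)$ is the \emph{forecast} of $Y_{n+1:n+m}$ issued by the filter. We compare forecasts in total variation, and filters in the metric
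\[
D(\pi,\pi')=\sup\bigl\{|\pi(\psi)-\pi'(\psi)|:\ |\psi|\le1,\ |\psi(x)-\psi(x')|\le\|x-x'\|_3\bigr\},
\]
which induces weak convergence on $H^3$.

\section{Assumptions and statement of main results}\label{sec:main}

\begin{assumption}\label{ass}
\begin{enumerate}
\item The force $F$ is time independent, real analytic and of mean zero. The map $h$ is Lipschitz on bounded subsets of $H^3$.
\item The coordinates $x_j$ are independent under the true law $\mu$ and under the prior $\nu$. For some $r>3$, both measures have a finite second moment in $H^r$.
\item There are $\epsilon\in(0,1/12)$ and $c,C>0$ such that, for every $j$, the coordinate $x_j$ has a density bounded above by $\exp(Cj^\epsilon)$ under $\mu$, and a density bounded below by $s\mapsto c\exp(-Cj^{r+1+\epsilon}s^2)$ under $\nu$.
\end{enumerate}
Throughout, we put $\theta=\frac{12}{13}(1+\epsilon)<1$.
\end{assumption}

By a \emph{Mat\'ern prior} of order $\alpha$ we mean a Gaussian measure with smooth mean and covariance $a(A+b)^{-\alpha}$, where $a>0$ and $b\ge0$. Two of them are mutually singular as soon as their amplitudes $a$ or their orders differ. Assumption~\ref{ass} holds if $\nu$ has order $\alpha>4$ and $\mu$ has order at least $\alpha$. Indeed, for any $\epsilon\in(0,1/12)$ it suffices to choose $r\in(3,\alpha-1)$ with $r\ge\alpha-1-\epsilon$.

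Equation~\eqref{NS} has a compact global attractor $\cA\subset H^3$.

\begin{definition}
The map $h$ is \emph{detectable} if any two backward orbits $(x^{k})_{k\le0}$ and $(\tilde x^{k})_{k\le0}$ of $f$ in $\cA$ with $h(x^k)=h(\tilde x^k)$ for all $k\le0$ satisfy $x^0=\tilde x^0$.
\end{definition}

For every $F$ and $\tau$, this condition holds if one observes sufficiently many Fourier modes, or the velocity at sufficiently many points of a given dense sequence (Lemma~\ref{lem:det}). Our main result is the following.

\begin{theorem}\label{thm:stab}
Under Assumption~\ref{ass}, the following statements hold $\PP^\mu$-almost surely.
\begin{enumerate}
\item For every $m\ge1$,
\[
\frac1n\sum_{k=1}^n\bigl\|Q_m(\pi_k^\mu)-Q_m(\pi_k^\nu)\bigr\|_{TV}^2=O(n^{\theta-1}).
\]
\item For every neighbourhood of $\cA$ in $H^3$, the mass that $\pi_n^\mu$ and $\pi_n^\nu$ give to its complement tends to zero exponentially fast.
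\item If $h$ is detectable, then
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^nD(\pi_k^\mu,\pi_k^\nu)=0 .
\]
\end{enumerate}
\end{theorem}

The mean $\hat X_n^\mu$ of $\pi_n^\mu$ is the estimator with least mean square error. In the long run nothing is lost by using the mean $\hat X_n^\nu$ of $\pi_n^\nu$ instead.

\begin{corollary}\label{cor:mean}
If Assumption~\ref{ass} holds and $h$ is detectable, then $\PP^\mu$-almost surely
\[
\frac1n\sum_{k=1}^n\|\hat X_k^\nu-\hat X_k^\mu\|_0^2\to0,\qquad
\frac1n\sum_{k=1}^n\Bigl(\|X_k-\hat X_k^\nu\|_0^2-\|X_k-\hat X_k^\mu\|_0^2\Bigr)\to0 .
\]
\end{corollary}

The next corollary makes no reference to a true initial law. Let $C^\infty$ denote the space of smooth functions of mean zero. Following~\cite{HSY}, a Borel subset of $C^\infty$ is \emph{prevalent} if it has full measure under every translate of some compactly supported probability measure.

\begin{corollary}\label{cor:prev}
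Let $F$ and $h$ be as in Assumption~\ref{ass}, with $h$ detectable. Let $\nu_1,\nu_2$ be any two Mat\'ern priors of orders greater than $4$. Then for a prevalent set of $x\in C^\infty$,
\[
\frac1n\sum_{k=1}^nD(\pi_k^{\nu_1},\pi_k^{\nu_2})\to0\qquad\PP^x\text{-almost surely.}
\]
\end{corollary}

These results follow from our second theorem. Although $\mu$ and $\nu$ may be singular, the laws of the observations satisfy a subexponential form of absolute continuity.

\begin{theorem}\label{thm:ac}
Under Assumption~\ref{ass}, for every $\varrho>0$ there are $c,C>0$ such that, for all $n$ and all Borel sets $E\subset\R^{dn}$,
\begin{equation}\label{dom}
\PP^\mu\bigl(\|X_0\|_r\le\varrho,\ Y_{1:n}\in E\bigr)\le e^{Cn^\theta}\,\PP^\nu(Y_{1:n}\in E)+Ce^{-cn^{12/13}} .
\end{equation}
Furthermore, $\log(Z_n^\mu/Z_n^\nu)=O(n^\theta)$ holds $\PP^\mu$-almost surely.
\end{theorem}

\begin{remark}
The convergence in item~3 of Theorem~\ref{thm:stab} is in time average and has no rate. This is weaker than the exponential convergence obtained in~\cite{OKB} under hyperbolicity. We do not know whether the averaging can be removed. True laws supported on the attractor, and priors much smoother than the truth, are not covered.
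\end{remark}

\section{Navier--Stokes dynamics and Carleman estimates}\label{sec:dyn}

In this section we fix a closed ball $B$ in $H^3$, centred at the origin. The constants $c,C,C_0$ depend on $B$, $F$ and $\tau$. They do not depend on $x\in B$ or on the parameter $K$, which is always taken sufficiently large. Our goal is the following statement.

\begin{proposition}\label{prop:corr}
For all large $n$ there are an integer $N$ with $cn^{12/13}\le N\le Cn^{12/13}$ and linear maps
\[
\Gamma(x):(I-\Pi)H^3\to\Pi H^3\qquad(x\in B),
\]
where $\Pi$ is the projection onto $e_1,\dots,e_N$, such that for all $x,x'\in B$ and $W\in(I-\Pi)H^3$,
\begin{gather}
\|\Gamma(x)W\|_0\le C\|W\|_0,\qquad
\|\Gamma(x)W-\Gamma(x')W\|_0\le C\|x-x'\|_1\|W\|_0,\label{Gam}\\
\max_{1\le k\le n}\bigl\|Df^k(x)\bigl(W+\Gamma(x)W\bigr)\bigr\|_3\le Ce^{-cN}\|W\|_0 .\label{hide}
\end{gather}
\end{proposition}

\subsection{The flow and its linearisation}

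For $x\in B$ put $\omega(t)=S_tx$ and $u=U\omega$. The linearised operator and its formal adjoint are
\begin{align*}
\cP_x&=\partial_t+A+L_x,& L_xw&=u\cdot\nabla w+Uw\cdot\nabla\omega,\\
\cP_x^*&=-\partial_t+A+L_x^*,& L_x^*z&=-u\cdot\nabla z+U^*(z\nabla\omega).
\end{align*}
Here $U^*=-\Delta^{-1}\nabla^\perp\cdot{}$ is the $L^2$ adjoint of $U$. We use the following classical facts; see~\cite{CF,Temam}, and~\cite{FT} for the analyticity.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item For $x\in B$ we have $\|\omega(t)\|_3\le C$ for all $t\ge0$. For $t\ge1$ the Fourier coefficients satisfy
\[
|\hat\omega(t,\mathbf k)|+|\partial_t\hat\omega(t,\mathbf k)|\le Ce^{-c|\mathbf k|}.
\]
\item The map $S_t$ is $C^1$ on $H^3$, and $w(t)=DS_t(x)w(0)$ solves $\cP_xw=0$. For $x,x'\in B$ and $0\le s\le t$,
\[
\|w(t)\|_0\le e^{C_0(t-s)}\|w(s)\|_0,\qquad\|S_tx-S_tx'\|_1\le e^{C_0t}\|x-x'\|_1 .
\]
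For $t\ge\tau$ we have $\|w(t)\|_3\le C\|w(t-\tau/2)\|_0$.
\item For all $x$ we have $\|S_tx\|_0^2\le e^{-t}\|x\|_0^2+\|F\|_0^2$. The attractor $\cA$ is compact in $H^3$, satisfies $f(\cA)=\cA$, and attracts every $H^0$-bounded set in the norm of $H^3$.
\end{enumerate}
\end{lemma}

Since $\langle L_xw,z\rangle=-\int(w\,U\omega+\omega\,Uw)\cdot\nabla z$, the H\"older and Sobolev inequalities give $|\langle L_xw,z\rangle|\le C\|\omega\|_1\|w\|_0\|z\|_1$. This expression is linear in $\omega$, so for a constant $C_L$,
\begin{equation}\label{Lb}
\|L_x^*z\|_0\le C_L\|z\|_1,\qquad\|(L_x^*-L_{x'}^*)z\|_0\le Ce^{C_0t}\|x-x'\|_1\|z\|_1 .
\end{equation}

We also record the usual determining modes argument.

\begin{lemma}\label{lem:det}
Let $h_1,h_2,\dots$ be bounded linear functionals that separate the points of $H^3$. Then $h=(h_1,\dots,h_d)$ is detectable for all large $d$.
\end{lemma}

\begin{proof}
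Let $\delta_d$ be the supremum of $\|w\|_0$ over all $w\in\ker h$ with $\|w\|_3\le1$. The embedding $H^3\subset H^0$ is compact, so $\delta_d\to0$. Take $B\supset\cA$. By item~2 of Lemma~\ref{lem:facts}, $\|fx-fx'\|_3\le C\|x-x'\|_0$ on $B$. The difference $w^k$ of two backward orbits with equal observations is therefore bounded and satisfies
\[
\|w^k\|_0\le\delta_d\|w^k\|_3\le C\delta_d\|w^{k-1}\|_0 .
\]
If $C\delta_d<1$, this forces $w^0=0$.
\end{proof}

\subsection{An estimate for short times}

Let $\cT(T)$ be the space of smooth real functions on $[0,T]\times\T^2$ that have spatial mean zero and vanish near $t=T$. Let $\Pi_K$ be the projection onto the modes with $\lambda_j\le2K$. Put $\beta=4C_L^2+2$ and
\[
\phi_K(t)=K(1-e^{-\beta t})/\beta .
\]

\begin{lemma}\label{lem:short}
For $x\in B$ and $z\in\cT(5)$,
\[
\int_0^5e^{-2\phi_K}\|z\|_1^2\dd t+\tfrac12\|z(0)\|_1^2\le2\int_0^5e^{-2\phi_K}\|\cP_x^*z\|_0^2\dd t+K\|\Pi_Kz(0)\|_0^2 .
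\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_K$ and $v=e^{-\phi}z$, so that $e^{-\phi}(-\partial_t+A)z=-\dot v+(A-\phi')v$. Integrating the cross term by parts and using $\phi''=-\beta\phi'$ gives
\begin{multline*}
\int_0^5\|-\dot v+(A-\phi')v\|_0^2\dd t\\
=\int_0^5\Bigl(\|\dot v\|_0^2+\|(A-\phi')v\|_0^2+\beta\phi'\|v\|_0^2\Bigr)\dd t+\langle(A-K)v(0),v(0)\rangle .
\end{multline*}
For large $K$ we have $\phi'\ge\beta/4$ on $[0,5]$. Hence
\[
\beta\|v\|_1^2=\beta\langle(A-\phi')v,v\rangle+\beta\phi'\|v\|_0^2\le\|(A-\phi')v\|_0^2+2\beta\phi'\|v\|_0^2 ,
\]
and the right-hand integrand in the identity is at least $\frac\beta2\|v\|_1^2$. The boundary term is at least $\frac12\|v(0)\|_1^2-K\|\Pi_Kv(0)\|_0^2$. By~\eqref{Lb}, the left side of the identity is at most
\[
2\int_0^5 e^{-2\phi}\|\cP_x^*z\|_0^2\dd t+2C_L^2\int_0^5\|v\|_1^2\dd t .
\]
The claim follows because $\beta/2-2C_L^2=1$.
\end{proof}

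\subsection{An estimate for long times}

The weight $\phi_K$ is bounded by $K/\beta$, because absorbing the drift forced us to take $-\phi''$ as large as $\phi'$. The next lemma allows $-\phi''$ to be much smaller. Set
\[
R=K^{1/10},\qquad\gamma=K^{11/12},\qquad T=\tfrac12K^{1/12}.
\]

\begin{lemma}\label{lem:long}
Let $\phi'(t)=K-\gamma t$. If $x\in B$ and $z\in\cT(T)$ vanishes on a neighbourhood of the time interval $[0,1]$, then
\[
\int_1^Te^{-2\phi}\|z\|_1^2\dd t\le e^{CR}\int_1^Te^{-2\phi}\|\cP_x^*z\|_0^2\dd t .
\]
\end{lemma}

\begin{proof}
Within this proof, functions may be complex valued, $\|\cdot\|$ is the norm of $L^2(\T^2)$, and $\zeta$ is the space variable. Put $\rho=K^{1/4}$. We will use that, as $K\to\infty$,
\begin{equation}\label{scales}
R=o(\rho^{1/2}),\qquad R^2\rho=o(\sqrt K),\qquad
K/R+R\rho\sqrt K+R^4+K/\rho^2=o(\gamma).
\end{equation}

\medskip\noindent\emph{Step 1: frequency windows and weights.}
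Choose $\chi$ of Gevrey class $2$ on $\R^2$, supported in $(-1,1)^2$, with $\sum_{m\in\mathbb Z^2}\chi(\cdot-m)=1$. For a function $a$ on $\R^2$, let $a_m$ denote the Fourier multiplier with symbol $a(\mathbf k/\rho-m)$. Let $\cV_m$ be the space of trigonometric polynomials with frequencies in $\rho(m+[-1,1]^2)$. Put
\[
\xi_m=\rho m,\qquad\eta_m=\xi_m/\sqrt K .
\]
Fix a smooth cutoff $\vartheta$ equal to $1$ for $|\eta|\le2$ and to $0$ for $|\eta|\ge3$. Define
\[
G(t,\zeta,\eta)=\frac{\vartheta(\eta)}2\int_0^R\Bigl(1-\frac sR\Bigr)\,\eta\cdot u(t,\zeta-s\eta)\dd s,
\]
and write $G_m=G(\cdot,\cdot,\eta_m)$ and $\|v\|_{(m)}=\|e^{G_m}v\|$.

By item~1 of Lemma~\ref{lem:facts}, the functions $G$, $\partial_tG$ and the $\zeta$-derivatives of $G$ up to order three are bounded by $CR$. Also $|\nabla_\eta G|\le CR^2$. By~\eqref{scales},
\begin{equation}\label{Gm}
|G_m-G_{m'}|\le|m-m'|,\qquad G_0=0 .
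\end{equation}

Let $a$ be compactly supported and of Gevrey class $2$. Then $a_m$ is convolution over $\R^2$ with a kernel bounded by $C\rho^2e^{-c|\rho\zeta'|^{1/2}}$. Moreover,
\[
|G_m(\zeta)-G_m(\zeta-\zeta')|\le CR\min(|\zeta'|,1)\le\tfrac c2|\rho\zeta'|^{1/2}.
\]
The kernel of the commutator $[a_m,u]$ carries the additional factor $u(\zeta-\zeta')-u(\zeta)=O(|\zeta'|)$. Young's inequality therefore gives
\begin{equation}\label{W1}
\|a_mv\|_{(m)}\le C\|v\|_{(m)},\qquad\|[a_m,u]v\|_{(m)}\le C\rho^{-1}\|v\|_{(m)} .
\end{equation}
Choosing $a$ with $a(\xi)=i\xi$ on $[-1,1]^2$, we obtain
\begin{equation}\label{W2}
\|(\nabla-i\xi_m)v\|_{(m)}\le C\rho\|v\|_{(m)}\qquad(v\in\cV_m).
\end{equation}

We also need
\begin{equation}\label{W3}
\|U^*H\|_{(m)}\le C\|H\|_{(m)}\qquad\text{for vector fields $H$ with components in }\cV_m .
\end{equation}
If $|m|$ is bounded by a constant, then so is $G_m$ by~\eqref{Gm}, and~\eqref{W3} is clear. If $|m|$ exceeds a large constant, put $v=U^*H\in\cV_m$, so that $Av=\nabla^\perp\cdot H$. Repeated use of~\eqref{W2} gives
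\[
\tfrac12|\xi_m|^2\|v\|_{(m)}\le\|Av\|_{(m)}\le C|\xi_m|\,\|H\|_{(m)},
\]
which implies~\eqref{W3}.

\medskip\noindent\emph{Step 2: the localised equation.}
Put $v=e^{-\phi}z$, $\Phi=e^{-\phi}\cP_x^*z$ and $v_m=\chi_mv\in\cV_m$. Then
\begin{equation}\label{loc}
(-\partial_t+A-\phi'-u\cdot\nabla)v_m=\chi_m\Phi+E_m,
\end{equation}
where $E_m=\sum_{m'}E_{m,m'}$ and
\[
E_{m,m'}=[\chi_m,u]\cdot\nabla v_{m'}-U^*\chi_m(v_{m'}\nabla\omega).
\]
We claim that
\[
\|E_{m,m'}\|_{(m)}\le Ce^{-|m-m'|}(1+|m'|)\|v_{m'}\|_{(m')}.
\]
If $|m-m'|_\infty\le3$, the two weighted norms are comparable by~\eqref{Gm}, and the claim follows from~\eqref{W1}--\eqref{W3}.

If $|m-m'|_\infty>3$, then $\chi_mv_{m'}=0$. Only Fourier coefficients of $u$ and $\omega$ with $|\mathbf k|\ge\rho|m-m'|_\infty/2$ contribute to $E_{m,m'}$. By analyticity,
\[
\|E_{m,m'}\|\le Ce^{-c\rho|m-m'|}\rho(1+|m'|)\|v_{m'}\| .
\]
Inserting the weights costs a factor $e^{CR}$, which is absorbed since $R=o(\rho)$. This proves the claim. Summing with Young's inequality gives
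\begin{equation}\label{rem}
\sum_m\|E_m\|_{(m)}^2\le C\frac K{\rho^2}\sum_m(1+|\eta_m|^2)\|v_m\|_{(m)}^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the estimate in one window.}
Fix $m$ and drop it from $G_m$, $\xi_m$ and $\eta_m$. Put $V=e^Gv_m$ and $b=2\nabla G-u$. Since $\dv u=0$,
\[
e^G(-\partial_t+A-\phi'-u\cdot\nabla)v_m=(\mathcal S+\mathcal B)V+\bigl(\partial_tG-|\nabla G|^2+u\cdot\nabla G\bigr)V,
\]
where
\[
\mathcal S=A-\phi',\qquad\mathcal B=-\partial_t+b\cdot\nabla+\tfrac12\dv b .
\]
The bracket multiplying $V$ is bounded by $CR^2$. The function $V$ has compact support in time, and $\phi''=-\gamma$. Integration by parts therefore yields
\begin{equation}\label{comm}
\int\|(\mathcal S+\mathcal B)V\|^2\dd t=\int\Bigl(\|\mathcal SV\|^2+\|\mathcal BV\|^2+\gamma\|V\|^2+J\Bigr)\dd t,
\end{equation}
where
\begin{align*}
J&=2\re\bigl\langle AV,\ b\cdot\nabla V+\tfrac12(\dv b)V\bigr\rangle\\
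&=\re\int_{\T^2}\Bigl(2\sum_{i,j}\partial_ib_j\,\partial_jV\,\partial_i\bar V+V\,\nabla\bar V\cdot\nabla\dv b\Bigr)\dd\zeta .
\end{align*}
By~\eqref{W2} and $|\nabla G|\le CR\le C\rho$, we have $\|(\nabla-i\xi)V\|\le C\rho\|V\|$. The first two derivatives of $b$ are $O(R)$. Hence
\begin{equation}\label{J}
\Bigl|J-2\int_{\T^2}\xi\cdot\nabla(b\cdot\xi)\,|V|^2\dd\zeta\Bigr|\le CR\rho(|\xi|+\rho)\|V\|^2 .
\end{equation}

Suppose first that $|\eta|\le2$. On functions of $\zeta-s\eta$, the operator $\eta\cdot\nabla$ acts as $-\partial_s$. An integration by parts in the definition of $G$ gives
\[
b\cdot\eta=-\frac1R\int_0^R\eta\cdot u(t,\zeta-s\eta)\dd s,
\]
and therefore
\[
\eta\cdot\nabla(b\cdot\eta)=\frac{\eta\cdot\bigl(u(t,\zeta-R\eta)-u(t,\zeta)\bigr)}R .
\]
This is the gain from averaging: $|\xi\cdot\nabla(b\cdot\xi)|\le CK/R$. By~\eqref{J} and~\eqref{scales}, $|J|\le\frac\gamma2\|V\|^2$.

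Suppose next that $|\eta|>2$, so that $\phi'\le K\le|\xi|^2/4$. Then
\[
\langle\mathcal SV,V\rangle\ge\bigl((|\xi|-C\rho)^2-K\bigr)\|V\|^2\ge\tfrac12|\xi|^2\|V\|^2 .
\]
Thus $\|\mathcal SV\|^2\ge\frac14|\xi|^4\|V\|^2$, while $|J|\le CR|\xi|^2\|V\|^2$ by~\eqref{J}.

In both cases the right side of~\eqref{comm} is at least $\frac\gamma{10}(1+|\eta|^2)\int\|V\|^2\dd t$. Since $R^4=o(\gamma)$, the term of size $CR^2$ can be absorbed. With~\eqref{loc} we get
\[
c\gamma(1+|\eta_m|^2)\int\|v_m\|_{(m)}^2\dd t\le\int\Bigl(\|\chi_m\Phi\|_{(m)}^2+\|E_m\|_{(m)}^2\Bigr)\dd t .
\]

\medskip\noindent\emph{Step 4: summation.}
Sum the last inequality over $m$. The sum on the left is finite because $z$ is smooth. By~\eqref{rem} and $K/\rho^2=o(\gamma)$, the terms $E_m$ are absorbed on the left. Removing the weights costs a factor $e^{CR}$. Finally, the windows have bounded overlap, so
\[
\sum_m\|\chi_m\Phi\|^2\le C\|\Phi\|^2,\qquad\|v\|_1^2\le CK\sum_m(1+|\eta_m|^2)\|v_m\|^2 .
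\]
Since $K\le e^R$, the lemma follows.
\end{proof}

We now join the two estimates. Put $K'=2e^{5\beta}K$, so that $\phi_{K'}'\ge2K$ on $[0,5]$. Define $\tilde\phi$ by $\tilde\phi'=K-\gamma t$ and $\tilde\phi(3)=\phi_{K'}(3)$. Let
\[
\varphi=\phi_{K'}\ \text{on }[0,3],\qquad\varphi=\tilde\phi\ \text{on }[3,T].
\]
Then $\varphi=\min(\phi_{K'},\tilde\phi)$ on $[0,5]$, and $Kt/2\le\varphi(t)\le K't$ on $[0,T]$.

\begin{lemma}\label{lem:glue}
For $x\in B$ and $z\in\cT(T)$,
\[
\int_0^Te^{-2\varphi}\|z\|_1^2\dd t+\|z(0)\|_1^2\le e^{CR}\Bigl(\int_0^Te^{-2\varphi}\|\cP_x^*z\|_0^2\dd t+\|\Pi_{K'}z(0)\|_0^2\Bigr).
\]
\end{lemma}

\begin{proof}
Fix smooth cutoffs in time. Let $\psi_1=1$ on $[0,4]$ and $\psi_1=0$ near $[5,\infty)$. Let $\psi_2=0$ near $[0,1]$ and $\psi_2=1$ on $[2,\infty)$. Apply Lemma~\ref{lem:short} with parameter $K'$ to $\psi_1z$, apply Lemma~\ref{lem:long} with weight $\tilde\phi$ to $\psi_2z$, and add the results. The sum of the left sides controls the left side of the claim.

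On the right we use $\cP_x^*(\psi_iz)=\psi_i\cP_x^*z-\psi_i'z$. Both weights are at least $\varphi$ where they are used. Moreover, $\phi_{K'}\ge\varphi+K$ on $[4,5]$ and $\tilde\phi\ge\varphi+K$ on $[1,2]$. The terms $\psi_i'z$ therefore contribute at most $e^{CR-2K}\int e^{-2\varphi}\|z\|_0^2\dd t$, which is absorbed on the left.
\end{proof}

\subsection{Construction of the low-mode correction}

By duality, each of these estimates produces a decaying solution of the linearised equation. We need this solution to depend on $x$ in a Lipschitz manner.

\begin{lemma}\label{lem:dual}
Let $\phi$ be a continuous function on $[0,T_0]$, let $\Pi'$ be a projection onto finitely many modes, and let $M,\Lambda\ge1$. Suppose that for all $x\in B$ and $z\in\cT(T_0)$,
\[
\int_0^{T_0}e^{-2\phi}\|z\|_1^2\dd t+\|z(0)\|_1^2\le M\Bigl(\int_0^{T_0}e^{-2\phi}\|\cP_x^*z\|_0^2\dd t+\Lambda^2\|\Pi'z(0)\|_0^2\Bigr).
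\]
Write $\|w\|_\phi=\|e^\phi w\|_{L^2(0,T_0;H^0)}$. Then for each $x\in B$ there is a linear map $(W,\Psi)\mapsto(w,\ell)$, defined for $W\in H^0$ and $\|\Psi\|_\phi<\infty$, such that
\[
\cP_xw=\Psi,\qquad w(0)=W+\ell,\qquad\ell=\Pi'\ell,
\]
and
\[
\|w\|_\phi+\Lambda^{-1}\|\ell\|_0\le CM\bigl(\|W\|_{-1}+\|\Psi\|_\phi\bigr).
\]
In these norms, the maps associated with $x$ and $x'$ differ by at most $CM^2e^{C_0T_0}\|x-x'\|_1$.
\end{lemma}

\begin{proof}
Let $\cZ$ be the Hilbert space obtained by completing $\cT(T_0)$ in the norm
\[
\|z\|_\cZ^2=\int_0^{T_0}e^{-2\phi}\bigl(\|(-\partial_t+A)z\|_0^2+\|z\|_1^2\bigr)\dd t+\|z(0)\|_1^2+\Lambda^2\|\Pi'z(0)\|_0^2 .
\]
This norm does not depend on $x$. Define
\[
\mathcal I_xz=\bigl(e^{-\phi}\cP_x^*z,\ \Lambda\Pi'z(0)\bigr)\in L^2(0,T_0;H^0)\times\Pi'H^0 .
\]
The hypothesis and~\eqref{Lb} give
\[
\|\mathcal I_x\|\le C,\qquad\|(\mathcal I_x^*\mathcal I_x)^{-1}\|\le CM,\qquad\|\mathcal I_x-\mathcal I_{x'}\|\le Ce^{C_0T_0}\|x-x'\|_1 .
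\]
The functional $z\mapsto\langle W,z(0)\rangle+\int\langle\Psi,z\rangle\dd t$ is represented by some $z_*\in\cZ$ with $\|z_*\|_\cZ\le\|W\|_{-1}+\|\Psi\|_\phi$. Define $w$ and $\ell$ by
\[
(e^\phi w,\ -\ell/\Lambda)=\mathcal I_x(\mathcal I_x^*\mathcal I_x)^{-1}z_* .
\]
The norm bound is immediate, and the Lipschitz bound follows from the resolvent identity. Pairing with $\mathcal I_xz$ gives
\[
\int_0^{T_0}\langle w,\cP_x^*z\rangle\dd t=\langle W+\ell,z(0)\rangle+\int_0^{T_0}\langle\Psi,z\rangle\dd t\qquad(z\in\cT(T_0)).
\]
This is the weak form of the stated initial value problem. Weak solutions in $L^2(0,T_0;H^0)$ are unique, as one sees by testing with solutions of the adjoint problem. Hence $w$ is the usual solution.
\end{proof}

A direct application of Lemma~\ref{lem:glue} would leave a factor $e^{CR}$ in~\eqref{Gam}. To avoid it, we first make the perturbation exponentially small using the short-time estimate.

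\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Put $K=(16C_0\tau n)^{12/13}$, so that $KT=8C_0\tau n$. Let $K_1=3e^{9\beta}K\ge K'$ and $\Pi=\Pi_{K_1}$. The rank $N$ of $\Pi$ satisfies $N\asymp K\asymp n^{12/13}$. On $[0,5]$ we have $\phi_{K_1}\ge\varphi$, and
\begin{equation}\label{gap}
\phi_{K_1}(4)\ge4e^{-4\beta}K_1\ge5K'+K\ge\varphi(5)+K .
\end{equation}

Let $W\in(I-\Pi)H^3$, so that $\|W\|_{-1}\le K_1^{-1/2}\|W\|_0$. By Lemma~\ref{lem:short}, Lemma~\ref{lem:dual} applies on $[0,5]$ with $\phi=\phi_{K_1}$, $\Pi'=\Pi$, $\Lambda=\sqrt{K_1}$ and $M=4$. For the data $(W,0)$ it gives $(w_1,\ell_1)$ with
\[
\cP_xw_1=0,\qquad w_1(0)=W+\ell_1,\qquad\|w_1\|_{\phi_{K_1}}+\|\ell_1\|_0\le C\|W\|_0 .
\]
In the same norms, $(w_1,\ell_1)$ is Lipschitz in $x$ with constant $C\|W\|_0$.

Let $\Psi=-\psi_1'w_1$, with $\psi_1$ as in the proof of Lemma~\ref{lem:glue}. This function is supported in $[4,5]$. By~\eqref{gap}, both $\|\Psi\|_\varphi$ and its Lipschitz constant in $x$ are at most $Ce^{-K}\|W\|_0$. By Lemma~\ref{lem:glue}, Lemma~\ref{lem:dual} applies on $[0,T]$ with $\phi=\varphi$, $\Pi'=\Pi_{K'}$, $\Lambda=1$ and $M=e^{CR}$. For the data $(0,\Psi)$ it gives $(w_2,\ell_2)$. The norm of this pair and its Lipschitz constant in $x$ are at most
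\[
e^{C(R+T)-K}\|W\|_0\le\|W\|_0 .
\]

Define $\Gamma(x)W=\ell_1+\ell_2$. This is linear in $W$, lies in $\Pi H^3$, and satisfies~\eqref{Gam}. The function $w=\psi_1w_1+w_2$ solves $\cP_xw=0$ on $[0,T]$, with $w(0)=W+\Gamma(x)W$. Since $\varphi(t)\ge Kt/2$,
\[
\int_0^Te^{Kt}\|w\|_0^2\dd t\le C\|W\|_0^2 .
\]
Continue $w$ as a solution beyond $T$. For $\tau/2\le t\le T$, item~2 of Lemma~\ref{lem:facts} gives
\[
\|w(t)\|_0^2\le C\int_{t-\tau/4}^t\|w\|_0^2\dd s\le Ce^{-Kt/2}\|W\|_0^2 .
\]
For $T\le t\le n\tau$ it then gives
\[
\|w(t)\|_0\le Ce^{C_0n\tau-KT/4}\|W\|_0=Ce^{-KT/8}\|W\|_0 .
\]
Thus $\|w(t)\|_0\le Ce^{-cK}\|W\|_0$ on $[\tau/2,n\tau]$. The smoothing estimate in the same item yields~\eqref{hide}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ac}}\label{sec:ac}

From now on, constants may depend on $\varrho$ and on all the data in Assumption~\ref{ass}. It suffices to prove~\eqref{dom} for large $n$, and for $\varrho$ so large that $\nu(\|x\|_r\le\varrho)\ge1/2$. Apply Proposition~\ref{prop:corr} to the ball $B$ of radius $\varrho+1$ in $H^3$.

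Write $x=p+q$ with $p=\Pi x$, and identify $\Pi H^0$ with $\R^N$. By independence, $\mu=\mu_{\rm lo}\otimes\mu_{\rm hi}$ and $\nu=\nu_{\rm lo}\otimes\nu_{\rm hi}$. By item~3 of Assumption~\ref{ass} and $\lambda_j\asymp j$,
\begin{equation}\label{dens}
\frac{\mathrm d\mu_{\rm lo}}{\mathrm dp}\le e^{CN^{1+\epsilon}},\qquad
\frac{\mathrm d\nu_{\rm lo}}{\mathrm dp}\ge e^{-CN^{1+\epsilon}(1+\|p\|_r^2)} .
\end{equation}

\paragraph{Exchanging the high modes.}
Fix $q,q'\in(I-\Pi)H^r$ of $H^r$ norm at most $\varrho$, and put $W=q'-q$. Then
\[
\|W\|_0\le CN^{-r/2},\qquad\|W\|_3\le CN^{(3-r)/2}.
\]
Let $\mathcal D=\{p:\|p+q\|_r\le\varrho\}$. For $p\in\mathcal D$, consider the differential equation in $\R^N$
\[
\frac{\mathrm dp_s}{\mathrm ds}=\Gamma(x_s)W,\qquad x_s=p_s+q+sW,\qquad p_0=p,\qquad0\le s\le1 .
\]
As long as $x_s\in B$, estimate~\eqref{Gam} gives $\|p_s-p\|_0\le CN^{-r/2}$, and so $\|x_s-x_0\|_3\le CN^{(3-r)/2}$. Since $r>3$, the path stays in the interior of $B$ when $n$ is large. By~\eqref{Gam} again, the vector field has Euclidean Lipschitz constant at most $C\sqrt N\|W\|_0\le1$.

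The map $\Theta:p\mapsto p_1$ is therefore well defined on $\mathcal D$. It is continuous and satisfies
\[
\|\Theta p\|_r\le C,\qquad\|\Theta p-\Theta\tilde p\|_0\ge e^{-1}\|p-\tilde p\|_0 .
\]
In particular, $\Theta^{-1}$ increases Lebesgue measure by a factor of at most $e^N$. Together with~\eqref{dens} and $N^{1+\epsilon}\le Cn^\theta$, this gives
\begin{equation}\label{push}
\int_{\mathcal D}\psi(\Theta p)\,\mu_{\rm lo}(\mathrm dp)\le e^{Cn^\theta}\int\psi(p')\,\nu_{\rm lo}(\mathrm dp')
\end{equation}
for every Borel function $\psi\ge0$.

\paragraph{The exchange is invisible.}
The path $x_s$ joins $p+q$ to $\Theta p+q'$ and has velocity $W+\Gamma(x_s)W$. Integrating~\eqref{hide} along it gives
\[
\|f^k(p+q)-f^k(\Theta p+q')\|_3\le Ce^{-cN}\qquad(1\le k\le n).
\]
These orbits stay in a bounded set, on which $h$ is Lipschitz. Under the two initial states, $Y_{1:n}$ is thus Gaussian with the same covariance and with means at distance at most $C\sqrt n\,e^{-cN}$. Hence
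\[
\PP^{p+q}(Y_{1:n}\in E)\le\PP^{\Theta p+q'}(Y_{1:n}\in E)+Ce^{-cn^{12/13}} .
\]
Integrate over $\mathcal D$ and apply~\eqref{push}:
\[
\int_{\mathcal D}\PP^{p+q}(Y_{1:n}\in E)\,\mu_{\rm lo}(\mathrm dp)\le e^{Cn^\theta}\int\PP^{p'+q'}(Y_{1:n}\in E)\,\nu_{\rm lo}(\mathrm dp')+Ce^{-cn^{12/13}} .
\]
The left side does not involve $q'$, and the right side does not involve $q$. Average over $q'$ with respect to $\nu_{\rm hi}$ conditioned on $\|q'\|_r\le\varrho$, an event of probability at least $1/2$. Then integrate over $\|q\|_r\le\varrho$ with respect to $\mu_{\rm hi}$. This proves~\eqref{dom}.

\paragraph{The likelihood ratio.}
With $C$ as in~\eqref{dom}, let $E_n$ be the set of data for which $Z_n^\mu>e^{2Cn^\theta}Z_n^\nu$. Then $\PP^\nu(Y_{1:n}\in E_n)\le e^{-2Cn^\theta}$. By~\eqref{dom} and the Borel--Cantelli lemma, $\PP^\mu$-almost surely on $\{\|X_0\|_r\le\varrho\}$ we have $\log(Z_n^\mu/Z_n^\nu)\le2Cn^\theta$ for all large $n$. Letting $\varrho\to\infty$ proves the upper bound.

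The lower bound holds because $Z_n^\nu/Z_n^\mu$ is a nonnegative $\PP^\mu$-martingale, and so is almost surely bounded. \qed

\section{Proofs of Theorem~\ref{thm:stab} and Corollaries~\ref{cor:mean} and~\ref{cor:prev}}\label{sec:stab}

Martingales and almost sure statements refer to $\PP^\mu$ and the filtration generated by the observations.

\begin{proof}[Proof of Theorem~\ref{thm:stab}, item~1]
Let $\Upsilon_k\in(0,1]$ be the Hellinger affinity of $Q_m(\pi_k^\mu)$ and $Q_m(\pi_k^\nu)$, that is, the integral of the geometric mean of their densities. These densities are $Z^\mu_{k+m}/Z^\mu_k$ and $Z^\nu_{k+m}/Z^\nu_k$. Hence, for each $i\in\{0,\dots,m-1\}$, the sequence
\[
\bigl(Z^\nu_{i+lm}/Z^\mu_{i+lm}\bigr)^{1/2}\Big/\prod_{j<l}\Upsilon_{i+jm},\qquad l\ge0,
\]
is a nonnegative martingale. It is therefore almost surely bounded, and Theorem~\ref{thm:ac} gives
\[
\sum_{j<l}(1-\Upsilon_{i+jm})\le-\sum_{j<l}\log\Upsilon_{i+jm}\le\tfrac12\log\frac{Z^\mu_{i+lm}}{Z^\nu_{i+lm}}+O(1)=O(l^\theta).
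\]
The squared total variation distance of the two forecasts is at most a constant times $1-\Upsilon_k$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}, item~2]
For $\kappa\in\{\mu,\nu\}$, let
\[
M_n^\kappa=\frac1{Z_n^\kappa}\int\|x\|_0^2\prod_{k=1}^ng(Y_k,f^kx)\,\kappa(\mathrm dx)
\]
be the posterior second moment of the initial state. Then $M_n^\kappa Z_n^\kappa/Z_n^\mu$ is a nonnegative martingale with finite mean. By Theorem~\ref{thm:ac}, $M_n^\kappa\le e^{O(n^\theta)}$ almost surely.

Given a neighbourhood $\mathcal U$ of $\cA$, choose $n_0$ such that $f^{n_0}x\in\mathcal U$ whenever $\|x\|_0^2\le1+\|F\|_0^2$. By item~3 of Lemma~\ref{lem:facts}, $f^nx\in\mathcal U$ whenever $n\ge n_0$ and $\|x\|_0^2\le e^{(n-n_0)\tau}$. Markov's inequality gives
\[
\pi_n^\kappa(H^3\setminus\mathcal U)\le e^{-(n-n_0)\tau}M_n^\kappa ,
\]
which tends to zero exponentially fast. The same item also gives
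\begin{equation}\label{mom}
\sup_n\int\|x\|_0^2\,\pi_n^\kappa(\mathrm dx)\le\sup_n\bigl(e^{-n\tau}M_n^\kappa+\|F\|_0^2\bigr)<\infty
\end{equation}
almost surely, which we use below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}, item~3]
Fix $\delta>0$ and write $\mathbf h_m=(h\circ f,\dots,h\circ f^m)$. There is an $m$ such that
\begin{equation}\label{recon}
x,x'\in\cA,\quad\mathbf h_m(x)=\mathbf h_m(x')\quad\Longrightarrow\quad\|f^mx-f^mx'\|_3\le\delta .
\end{equation}
Otherwise, compactness of $\cA$ and a diagonal argument would produce two backward orbits with the same observations and with endpoints at least $\delta$ apart. This would contradict detectability.

Fix a realisation for which items~1 and~2 hold and $\sup_nn^{-1}\sum_{k\le n}|Y_k|^2<\infty$. The last property holds almost surely, because the true orbit is bounded in $H^3$. Fix also $\Lambda>0$. We claim that there is $\delta'>0$ such that, for all large $k$, the two conditions
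\begin{equation}\label{good}
\|Q_m(\pi_k^\mu)-Q_m(\pi_k^\nu)\|_{TV}\le\delta',\qquad|Y_{k+1:k+m}|\le\Lambda
\end{equation}
imply $D(\pi_{k+m}^\mu,\pi_{k+m}^\nu)\le2\delta$.

If not, there is a sequence $k_i\to\infty$ along which the distance between the forecasts tends to zero and $|Y_{k_i+1:k_i+m}|\le\Lambda$, while $D(\pi_{k_i+m}^\mu,\pi_{k_i+m}^\nu)>2\delta$. By item~2 and compactness of $\cA$, we may pass to a subsequence along which
\[
\pi_{k_i}^\mu\to\pi,\qquad\pi_{k_i}^\nu\to\pi',\qquad Y_{k_i+1:k_i+m}\to y,
\]
where $\pi$ and $\pi'$ are probability measures on $\cA$.

The map $Q_m$ is weakly continuous, so $Q_m(\pi)=Q_m(\pi')$. These measures are the convolutions of the laws of $\mathbf h_m$ under $\pi$ and $\pi'$ with the same Gaussian. Taking Fourier transforms shows that $\mathbf h_m$ has the same law under $\pi$ and $\pi'$. There is thus a coupling of $\pi$ and $\pi'$ under which $\mathbf h_m(x)=\mathbf h_m(x')$ almost surely.

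By~\eqref{filter}, $\pi_{k_i+m}^\mu$ converges weakly to the measure
\[
\psi\mapsto\frac{\int\psi(f^mx)\,e^{-|y-\mathbf h_m(x)|^2/2\sigma^2}\,\pi(\mathrm dx)}{\int e^{-|y-\mathbf h_m(x)|^2/2\sigma^2}\,\pi(\mathrm dx)} ,
\]
and $\pi_{k_i+m}^\nu$ converges to the same expression with $\pi'$ in place of $\pi$. The Gaussian weights agree on the coupling. By~\eqref{recon}, the two limits are at distance at most $\delta$. This contradiction proves the claim.

By item~1, the first condition in~\eqref{good} fails only on a set of $k$ of density zero. The second fails on a set of upper density at most $Cm/\Lambda^2$. Since $D\le2$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^nD(\pi_k^\mu,\pi_k^\nu)\le2\delta+2Cm/\Lambda^2 .
\]
Let $\Lambda\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
For a unit vector $e\in H^0$, truncate the function $x\mapsto\langle e,x\rangle$ at height $\Lambda\ge1$. The truncation is bounded by $\Lambda$ and is $1$-Lipschitz on $H^3$. Using~\eqref{mom} and taking the supremum over $e$ gives
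\[
\|\hat X_k^\mu-\hat X_k^\nu\|_0\le\Lambda D(\pi_k^\mu,\pi_k^\nu)+C/\Lambda ,
\]
with a random constant $C$ independent of $k$ and $\Lambda$. By Theorem~\ref{thm:stab}, the left side tends to zero in time average. Both assertions follow, since the sequences $X_k$, $\hat X_k^\mu$ and $\hat X_k^\nu$ are almost surely bounded in $H^0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prev}]
Let $\mu_0$ be the law of $\sum_je^{-(1+\log j)^2}s_je_j$, where the $s_j$ are independent and uniform on $[-1,1]$. This measure has compact support in $C^\infty$. Let $\mu$ be its translate by any element of $C^\infty$. Then $\mu$ has a finite second moment in every $H^r$, and its $j$th coordinate has density at most $e^{(1+\log j)^2}$.

Both pairs $(\mu,\nu_1)$ and $(\mu,\nu_2)$ therefore satisfy Assumption~\ref{ass}, possibly with different values of $r$. By Theorem~\ref{thm:stab} and the triangle inequality, the stated convergence holds $\PP^\mu$-almost surely. By Fubini's theorem, the Borel set of those $x$ for which it holds $\PP^x$-almost surely has full $\mu$-measure. Since the translate was arbitrary, this set is prevalent.
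\end{proof}

\end{document}
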